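\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ioo}[1]{\mathopen]#1\mathclose[}
\newcommand{\ioc}[1]{\mathopen]#1\mathclose]}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\lrad}{\lambda^{\mathrm{rad}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Radial positive solutions of a Neumann problem]{An elementary
proof of the multiplicity of radial positive solutions of a semilinear
Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

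\begin{abstract}
Let $B_R$ be a ball in $\IR^N$, $N\ge2$. Bonheure, Grumiau and
Troestler obtained lower bounds for the number of radial positive
solutions of
\begin{equation*}
  \left\{
    \begin{aligned}
      -\Delta u+\lambda u&=\abs{u}^{p-2}u,&&\text{ in } B_R,\\
      \partial_\nu u&=0,&&\text{ on } \partial B_R,
    \end{aligned}
  \right.
\end{equation*}
when $\lambda(p-2)$ is above, or slightly below, a radial Neumann
eigenvalue. We give a short self-contained proof of their whole
theorem. All the solutions are found by applying the intermediate
value theorem to one function of one real variable, estimated at four
points. Bifurcation theory, elliptic estimates and formulas for Bessel
functions are not needed. Below the eigenvalues, the proof also covers
the case $N=2$, which these authors left open.
\end{abstract}

\keywords{Neumann boundary conditions, Lane Emden problem, radial
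solutions, shooting method, Sturm comparison, transcritical bifurcation}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the radial solutions of the problem
\begin{equation*}
  \tag{$\mathcal{P}_{\lambda,p}$}\label{P}
  \left\{
    \begin{aligned}
      -\Delta u+\lambda u&=\abs{u}^{p-2}u,&&\text{ in } B_R,\\
      u&>0,&&\text{ in } B_R,\\
      \partial_\nu u&=0,&&\text{ on } \partial B_R,
    \end{aligned}
  \right.
\end{equation*}
where $B_R\subseteq\IR^N$ is the ball of radius $R$, $N\ge2$,
$\lambda>0$ and $p>2$. We write $2^*=2N/(N-2)$, with $2^*=+\infty$ for
$N=2$, and we denote by $0=\lrad_1(B_R)<\lrad_2(B_R)<\cdots$ the radial
Neumann eigenvalues of $-\Delta$.

Problem \eqref{P} describes steady states in chemotaxis~\cite{LNT}. It
always has the constant solution $\lambda^{1/(p-2)}$. The study of its
non constant radial solutions by ODE methods goes back to Ni~\cite{Ni}
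and Lin and Ni~\cite{LinNi}. Bonheure, Noris and Weth~\cite{BNW} found
an increasing solution whenever $\lambda(p-2)>\lrad_2(B_R)$, even for
supercritical $p$, and predicted that each further eigenvalue brings a
new oscillating solution. The main result of Bonheure, Grumiau and
Troestler \cite[Theorem~1.1]{BGT} confirms this for \eqref{P} and gives
more solutions when $p$ is subcritical. We prove it in the following
slightly stronger form.

\begin{Thm}\label{main}
  Let $N\ge2$, $n\ge1$, $R>0$, $\lambda>0$ and $p>2$.
  \begin{enumerate}[(i)]
  \item If $\lambda(p-2)>\lrad_{n+1}(B_R)$, there are at least $n$ non
    constant radial solutions of~\eqref{P}.
  \item If in addition $p<2^*$, there are at least $2n$ of them.
  \item There are also at least $2n$ of them if $p<2^*$ and
    \begin{equation}\label{window}
      \lrad_{n+1}(B_R)-\varepsilon_n/R^2<\lambda(p-2)<\lrad_{n+1}(B_R),
    \end{equation}
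    where $\varepsilon_n>0$ depends only on $n$ and $N$.
  \end{enumerate}
\end{Thm}

In \cite{BGT}, assertion (iii) is stated for $N\ge3$ and
$\lambda(2^*-2)>\lrad_{n+1}(B_R)$. The latter inequality and
\eqref{window} force $p<2^*$, so that statement is contained in
Theorem~\ref{main}.

The proof in \cite{BGT} follows the branches bifurcating from the
constant solution. It uses the local and global bifurcation theorems, a
uniqueness result for $p$ near $2$, and a priori bounds coming from
blow-up and Liouville theorems. For (iii), it also needs the sign of
the integral of the cube of a radial eigenfunction, which is derived
for $N\ge3$ from Nicholson's formula for Bessel functions. Bifurcation
is also the method of Ma, Chen and Lu~\cite{MCL} for asymptotically
linear problems.

The closest works to ours are those of Boscaggin, Colasuonno and Noris,
who proved (i) in \cite{BCN1} and (ii) in \cite{BCN2} by shooting, for
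a much wider class of quasilinear equations. The scheme used below,
namely counting half-turns around the constant solution in the phase
plane, is the one of these papers. For (iii), we know of no earlier
proof other than that of \cite{BGT}.

The simplification comes from three points.
\begin{itemize}
\item We divide by the amplitude, as in the proof of the
  Crandall-Rabinowitz theorem \cite{CR}. The linearized equation then
  belongs to the family of Cauchy problems, and the comparison argument
  near the constant solution made in \cite{BCN1,BCN2} reduces to
  continuity.
\item For large initial values, we use Pohozaev's identity in the
  manner of Castro and Kurepa~\cite{CK}, as \cite{BCN2} does. We only
  evaluate it at the first critical point, where the boundary term has
  a sign. This replaces the ``elastic'' estimate along the trajectory
  which is the core of~\cite{BCN2}.
\item Assertion (iii) requires just one more value of the angle, which
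  a Wronskian provides. The cubic integral of \cite{BGT} appears here.
  An integration by parts transfers it from the eigenfunction to its
  derivative, to which Sturm's comparison of consecutive arches
  \cite{Sturm,Makai} applies in every dimension $N\ge2$.
\end{itemize}
Apart from the basic theory of ordinary differential equations, every
fact used is proved below.

The proof of (i) also gives the second multiplicity theorem stated in
the introduction of \cite{BGT}, which is about the problem
\begin{equation*}
  \tag{$\mathcal{P}_\varepsilon$}\label{PE}
  -\varepsilon\Delta u+u=f(u),\quad u>0\ \text{ in } B_R,
  \qquad \partial_\nu u=0\ \text{ on }\partial B_R.
\end{equation*}

\begin{Thm}\label{second}
  Let $N\ge2$ and $n\ge1$. Let $f\in\CC^1$ and $u_0>0$ be such that
  $f(0)=f'(0)=0$, $f(u_0)=u_0$, $f'(u_0)>1$ and, with
  $F(s):=\int_0^sf$,
  \begin{equation}\label{F2}
    F(s)-\frac{s^2}{2}
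    <\liminf_{\sigma\to+\infty}\Bigl(F(\sigma)-\frac{\sigma^2}{2}\Bigr)
    \qquad\text{for } 0\le s\le u_0.
  \end{equation}
  If $0<\varepsilon<(f'(u_0)-1)/\lrad_{n+1}(B_R)$, there are at least
  $n$ non constant radial solutions of \eqref{PE}.
\end{Thm}

Section~\ref{sec:apriori} contains two estimates for the radial Cauchy
problem. In Section~\ref{sec:shooting}, we introduce the angle and
prove Theorem~\ref{main}. Theorem~\ref{second} is deduced in
Section~\ref{sec:small}.

\section{A priori estimates}\label{sec:apriori}

Set $m:=N-1$, $\mu:=\lambda(p-2)$ and $\rho:=R\sqrt\mu$. Through the
substitution $u(x)=\lambda^{1/(p-2)}v(\sqrt\mu\,\abs{x})$, the radial
solutions of \eqref{P} correspond to the positive solutions of
\begin{equation}\label{ode}
  v''+\frac mr\,v'+g(v)=0,\qquad v'(0)=0,
\end{equation}
on $[0,\rho]$ such that $v'(\rho)=0$. Here
\begin{equation}\label{g}
  g(s):=\frac{(s^+)^{p-1}-s}{p-2},\qquad s^+:=\max\{s,0\}.
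\end{equation}
With $G(s):=\int_0^sg$, we have
\begin{equation*}
  \tag{$H$}\label{H}
  \begin{gathered}
    g\in\CC^1(\IR),\qquad g(0)=g(1)=0,\qquad g'(1)=1,\\
    g>0\ \text{ on }\ioo{-\infty,0},\qquad
    G(s)\ge-C(1+s^2)\ \text{ on }\IR.
  \end{gathered}
\end{equation*}
Equation \eqref{ode} is equivalent to
\begin{equation}\label{volterra}
  v'(r)=-\int_0^r(s/r)^m\,g(v(s))\intd s .
\end{equation}
The kernel is bounded by $1$. Hence Picard iteration and Gronwall's
inequality give, for each value of $v(0)$, a unique local solution,
which depends continuously in $\CC^1$ on $v(0)$ and on parameters. It
is of class $\CC^2$ and $v''(0)=-g(v(0))/N$. The energy
\begin{equation*}
  h:=\tfrac12(v')^2+G(v)
\end{equation*}
satisfies $h'=-m(v')^2/r\le0$. By \eqref{H}, $\abs{v'}$ is therefore
bounded by a multiple of $1+\abs{v}$, so $v$ exists for all $r\ge0$.

We first check that positivity is automatic.

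\begin{Lem}\label{positive}
  If $v$ solves \eqref{ode}, $v(0)>0$ and $v'(\rho)=0$, then $v>0$ on
  $[0,\rho]$.
\end{Lem}

\begin{proof}
  At a minimum point $r_0$ of $v$ on $[0,\rho]$, we have $v'(r_0)=0$
  and $v''(r_0)\ge0$, also when $r_0$ is an endpoint. Thus
  $g(v(r_0))\le0$, and $v(r_0)\ge0$ by \eqref{H}. If $v(r_0)=0$,
  uniqueness gives $v\equiv0$, which is excluded.
\end{proof}

Subcriticality is used only in the next statement.

\begin{Prop}\label{large}
  Let $2<p<2^*$ and $\rho>0$. If $v$ solves \eqref{ode} and $d:=v(0)$
  is large enough, then $v'<0$ on $\ioc{0,\rho}$.
\end{Prop}

\begin{proof}
  Let $d>2$, so that $v''(0)<0$, and suppose that $v'$ has a first
  positive zero $r_1\le\rho$. We shall bound $d$. As $v''(r_1)\ge0$, we
  have $g(v(r_1))\le0$, that is, $0\le v(r_1)\le1$. In particular
  $h(r_1)\le0$, and $0\le v\le d$ on $[0,r_1]$. On this interval,
  \eqref{ode} yields Pohozaev's identity
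  \begin{equation*}
    \Bigl(r^Nh+\frac{N-2}{2}\,r^mvv'\Bigr)'
    =r^m\,\frac{cv^p-v^2}{p-2},
    \qquad c:=\frac Np-\frac{N-2}{2}>0.
  \end{equation*}
  Hence $\int_0^{r_1}r^m(cv^p-v^2)\intd r\le0$. Choosing $K$ such that
  $s^2\le\frac c2s^p+K$ for all $s\ge0$, we get
  \begin{equation}\label{Lp}
    \int_0^{r_1}r^mv^p\intd r\le\frac{2K\rho^N}{cN}.
  \end{equation}
  Now let $r_0:=\sqrt{(p-2)d^{2-p}}$. On $[0,r_1]$ we have
  $g(v)\le d/r_0^2$, so \eqref{volterra} gives
  $v(r)\ge d\,\bigl(1-r^2/(2r_0^2)\bigr)$. Since $v(r_1)<d/2$, it
  follows that $r_1>r_0$ and $v\ge d/2$ on $[0,r_0]$. The integral in
  \eqref{Lp} is thus at least $(d/2)^pr_0^N/N$, a fixed positive
  multiple of $d^{cp}$. This bounds~$d$.
\end{proof}

\section{Shooting analysis}\label{sec:shooting}

\subsection{The angle}

We write the solution of \eqref{ode} starting from $1+a$ as $v=1+ay_a$,
where $y_a$ solves
\begin{equation}\label{y}
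  y''+\frac mr\,y'+g_a(y)=0,\qquad y(0)=1,\quad y'(0)=0,
\end{equation}
and $g_a(y):=\int_0^yg'(1+as)\intd s$. Thus $g_a(y)=g(1+ay)/a$ for
$a\ne0$, while $g_0(y)=y$. Both $g_a(y)$ and $g_a'(y)$ are continuous
in $(a,y)\in\IR^2$. So $y_a(r)$ and $y_a'(r)$ are continuous in
$(a,r)$, including at $a=0$.

The function $\phi:=y_0$ solves a linear equation, and the radial
eigenfunctions of $-\Delta$ with eigenvalue $\Lambda>0$ are multiples
of $\phi(\sqrt\Lambda\,\abs{x})$. Consequently, the zeros of $\phi'$
are exactly the numbers
\begin{equation}\label{zk}
  z_k:=R\sqrt{\lrad_{k+1}(B_R)},\qquad 0=z_0<z_1<z_2<\cdots,
\end{equation}
which depend only on $k$ and $N$.

By uniqueness, $y_a$ and $y_a'$ never vanish together. We may therefore
write
\begin{equation*}
  y_a=A_a\cos\theta_a,\qquad -y_a'=A_a\sin\theta_a,\qquad
  A_a>0,\quad\theta_a(0)=0,
\end{equation*}
with $\theta_a(r)$ continuous in $(a,r)$. One has
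$\theta_a'=\bigl((y_a')^2-y_ay_a''\bigr)/A_a^2$.

\begin{Lem}\label{angle}
  The angle has the following properties.
  \begin{enumerate}[(a)]
  \item If $a>-1$, $a\ne0$ and $\theta_a(\rho)=k\pi$ for an integer
    $k\ge1$, then $v=1+ay_a$ is positive and non constant on
    $[0,\rho]$, $v'(\rho)=0$, and $v-1$ has exactly $k$ zeros there.
  \item $\theta_{-1}\equiv0$.
  \item For $k\ge0$, $\theta_0(z_k)=k\pi$ and $k\pi<\theta_0<(k+1)\pi$
    on $\ioo{z_k,z_{k+1}}$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (a) Clearly $v'(\rho)=0$, so $v>0$ by Lemma~\ref{positive}. At each
  zero of $y_a$, we have $\theta_a'=1$. The odd multiples of $\pi/2$
  are thus only crossed upwards, and $y_a$ vanishes exactly $k$ times.

  (b) For $a=-1$, we have $v\equiv0$ and $y_a\equiv1$.

  (c) The angle $\theta_0$ is positive for small $r>0$ and is a
  multiple of $\pi$ exactly at the points $z_k$. For $k\ge1$, we have
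  $\phi''(z_k)=-\phi(z_k)$, so $\theta_0'(z_k)=1$ and the crossing is
  again upwards.
\end{proof}

\subsection{Behavior near the constant solution}

This subsection is needed only for assertion (iii). For $N\ge3$, the
next lemma is a case of \cite[Lemma~3.2]{BGT}. The comparison of arches
in the proof is the classical argument of Sturm \cite{Sturm}, see also
Makai~\cite{Makai}.

\begin{Lem}\label{cubic}
  For all $N\ge2$ and $n\ge1$, one has
  $\int_0^{z_n}r^m\phi^3\intd r>0$.
\end{Lem}

\begin{proof}
  Let $w:=-\phi'$ and $W:=r^{m/2}w$. From $w'=\phi-mw/r$, we obtain
  \begin{equation*}
    \Bigl(r^m\bigl(\phi^2w+\tfrac23w^3\bigr)\Bigr)'
    =r^m\phi^3-\frac{4m}{3}\,r^{m-1}w^3
  \end{equation*}
  and
  \begin{equation*}
    W''+qW=0,\qquad q(r):=1-\frac{N^2-1}{4r^2}.
  \end{equation*}
  The function $W$ vanishes exactly at the points $z_k$, is positive on
  $\ioo{0,z_1}$, and its positive zeros are simple. Integrating the
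  first identity thus gives
  \begin{equation*}
    \int_0^{z_n}r^m\phi^3\intd r
    =\frac{4m}{3}\sum_{k=1}^n(-1)^{k-1}I_k,
    \qquad
    I_k:=\int_{z_{k-1}}^{z_k}r^{-1-m/2}\abs{W}^3\intd r>0.
  \end{equation*}
  It suffices to show that $I_{k+1}<I_k$ for $k\ge1$.

  Put $W_\pm(s):=\abs{W(z_k\pm s)}$ for
  $0\le s\le\ell:=\min\{z_k-z_{k-1},\,z_{k+1}-z_k\}$. Because $q$ is
  increasing,
  \begin{equation*}
    (W_-'W_+-W_-W_+')'=\bigl(q(z_k+s)-q(z_k-s)\bigr)W_-W_+>0
    \quad\text{on }\ioo{0,\ell}.
  \end{equation*}
  This Wronskian vanishes at $0$, so $W_-/W_+$ increases from its limit
  $1$ at $s=0$. Hence $W_+<W_-$ on $\ioo{0,\ell}$. One of $W_\pm(\ell)$
  is zero, so $W_+(\ell)=0$ and $\ell=z_{k+1}-z_k$. The whole arch of
  $\abs{W}$ to the right of $z_k$, once reflected, therefore lies under
  the arch to the left. As the weight $r^{-1-m/2}$ decreases,
  $I_{k+1}<I_k$.
\end{proof}

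It follows that a solution starting slightly above $1$ completes $n$
half-turns sooner than $\phi$ does.

\begin{Prop}\label{small}
  Let $n\ge1$. There exist $t>0$ and $\delta\in\ioo{0,z_n-z_{n-1}}$,
  depending only on $n$ and $N$, such that, for every $p>2$,
  \begin{equation*}
    \theta_a(\rho)>n\pi\qquad\text{when }\
    a=\frac{t}{p-1}\ \text{ and }\ z_n-\delta\le\rho\le z_n.
  \end{equation*}
\end{Prop}

\begin{proof}
  Let $t>0$ be small and $a=t/(p-1)$. The constants in $O(\cdot)$ will
  depend only on $n$ and $N$. Since $a\le t$ and $\abs{p-3}\,a\le t$,
  we have $g_a''(y)=t(1+ay)^{p-3}=t+O(t^2)$ for $\abs{y}\le2$, whence
  \begin{equation}\label{taylor}
    g_a(y)=y+\tfrac12ty^2+O(t^2)\qquad\text{for }\abs{y}\le2.
  \end{equation}
  Moreover $\abs{\phi}\le1$, because $\phi^2+(\phi')^2$ is
  nonincreasing. As long as $\abs{y_a}\le2$, the integral form of
  \eqref{y} gives
  $\abs{y_a'-\phi'}(r)\le\int_0^r\bigl(\abs{y_a-\phi}+O(t)\bigr)\intd s$.
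  By Gronwall's inequality, the bound $\abs{y_a}\le2$ persists on
  $[0,z_n]$ for small $t$, and $y_a=\phi+O(t)$ in $\CC^1([0,z_n])$. As
  $A_0$ is bounded away from zero on this interval, $A_a=A_0+O(t)$ and
  $\theta_a=\theta_0+O(t)$ there.

  By \eqref{y} and \eqref{taylor}, for $\rho\le z_n$,
  \begin{align*}
    \rho^m\bigl(A_aA_0\sin(\theta_a-\theta_0)\bigr)(\rho)
    &=\rho^m(y_a\phi'-y_a'\phi)(\rho)\\
    &=\int_0^\rho r^m\phi\,\bigl(g_a(y_a)-y_a\bigr)\intd r
     =\frac t2\int_0^\rho r^m\phi^3\intd r+O(t^2).
  \end{align*}
  If $z_n-t^2\le\rho\le z_n$, then $\theta_0(\rho)=n\pi+O(t^2)$, and we
  conclude that
  \begin{equation*}
    \theta_a(\rho)=n\pi+\kappa t+O(t^2),\qquad
    \kappa:=\frac{1}{2z_n^m\phi(z_n)^2}\int_0^{z_n}r^m\phi^3\intd r.
  \end{equation*}
  Lemma~\ref{cubic} says that $\kappa>0$. It remains to fix $t$ small
  enough and to set $\delta:=t^2$.
\end{proof}

\subsection{Multiplicity}

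\begin{proof}[Proof of Theorem~\ref{main}]
  Consider the continuous function $\Theta(a):=\theta_a(\rho)$. By
  Lemma~\ref{angle}, $\Theta(-1)=0$, and each $a>-1$, $a\ne0$, at which
  $\Theta$ is a positive multiple of $\pi$ gives a non constant radial
  solution of \eqref{P}. Different values of $a$ give different values
  of $u(0)$. If $p<2^*$, Proposition~\ref{large} shows that, for all
  large $b$, $\sin\theta_b>0$ on $\ioc{0,\rho}$ and so $\Theta(b)<\pi$.

  (i) By \eqref{zk}, the assumption reads $\rho>z_n$, so
  $\Theta(0)>n\pi$. Hence $\Theta$ takes each of the values
  $\pi,\dots,n\pi$ in $\ioo{-1,0}$.

  (ii) It takes each of them again in $\ioo{0,b}$.

  (iii) Let $t$ and $\delta$ be given by Proposition~\ref{small} and
  set $\varepsilon_n:=z_n^2-(z_n-\delta)^2$. Then \eqref{window} reads
  $z_n-\delta<\rho<z_n$. With $a_*:=t/(p-1)$ and $b>a_*$ large, we have
  \begin{equation*}
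    \Theta(-1)=0,\qquad (n-1)\pi<\Theta(0)<n\pi,\qquad
    \Theta(a_*)>n\pi,\qquad \Theta(b)<\pi.
  \end{equation*}
  So $\Theta$ takes the values $k\pi$, $1\le k\le n-1$, in
  $\ioo{-1,0}$, the value $n\pi$ in $\ioo{0,a_*}$, and the values
  $k\pi$, $1\le k\le n$, in $\ioo{a_*,b}$. This makes $(n-1)+1+n=2n$
  solutions.
\end{proof}

\begin{Rem}
  Lemma~\ref{angle}(a) also recovers the nodal information of
  \cite{BGT}: a solution found at the level $k\pi$ meets the constant
  solution exactly $k$ times along a radius, and it starts above or
  below it according to the sign of $a$.
\end{Rem}

\begin{Rem}
  The coefficient which decides whether the radial bifurcations are
  transcritical, both in \cite{BGT} and for the Keller-Segel equation
  in \cite{BCasN}, is a nonzero multiple of the integral in
  Lemma~\ref{cubic}. These bifurcations are therefore transcritical for
  $N=2$ as well, as conjectured in~\cite{BGT}.
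\end{Rem}

\section{Small diffusion}\label{sec:small}

The proof of Theorem~\ref{main}(i) rests on Lemmas~\ref{positive}
and~\ref{angle} alone, and these use no property of $g$ other
than~\eqref{H}.

\begin{proof}[Proof of Theorem~\ref{second}]
  Set $\mu:=(f'(u_0)-1)/\varepsilon$, $\rho:=R\sqrt\mu$ and
  $u(x)=u_0\,v(\sqrt\mu\,\abs{x})$. For positive radial functions,
  Problem \eqref{PE} becomes \eqref{ode} with $v'(\rho)=0$ and
  \begin{equation*}
    g(s):=\frac{f(u_0s^+)-u_0s}{u_0\,(f'(u_0)-1)}.
  \end{equation*}
  This function is of class $\CC^1$ because $f(0)=f'(0)=0$. Its
  primitive is quadratic for $s\le0$ and, by \eqref{F2}, bounded from
  below for $s\ge0$. The other conditions in \eqref{H} are immediate.
  The assumption on $\varepsilon$ reads $\rho>z_n$, so
  $a\mapsto\theta_a(\rho)$ takes the values $\pi,\dots,n\pi$ in
  $\ioo{-1,0}$, and Lemma~\ref{angle}(a) gives $n$ distinct non
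  constant solutions.
\end{proof}

\end{document}
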